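\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\am}{am}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the gradient-corrected LT inequalities]{A short proof of the sharp gradient-corrected Lieb--Thirring inequalities in one dimension}
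\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvalho Corso and Garrigue recently proved sharp Lieb--Thirring inequalities with a gradient term on the line and on the torus, and determined all optimizers. We give a short, self-contained proof of both theorems, including the cases of equality. The inequalities follow from two applications of Parseval's identity in the physical variable. The optimizers are then found by a single argument for the line and the torus. Its main point is that two optimizers with the same density can differ in only one direction, and that the Pauli principle confines them to the segment between two explicit projections.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The Lieb--Thirring (LT) inequality \cite{LT} bounds the kinetic energy of fermions from below in terms of their density $\rho$. In one dimension the bound is a multiple of $\int\rho^3$. Thomas--Fermi theory suggests the constant $\pi^2/3$, but the best constant is $\pi^2/4$, as shown by Read and Schulz \cite{RS}. A lower bound with the Thomas--Fermi constant must therefore contain a correction term.

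Carvalho Corso and Garrigue \cite{CCG} found a sharp bound of this kind, with a gradient correction on the line and an additional shell correction on the torus. They also classified the optimizers, whose densities form a family on which the Thomas--Fermi--von Weizs\"acker approximation is exact. Their proof transports the state to an interval on which its density is constant, and proves a weighted inequality there for every twisted boundary condition. The classification takes up most of the work. It involves a case analysis, a computation with tridiagonal determinants and, for odd particle numbers on the torus, two external theorems on many-body ground states.

The aim of this note is to prove the same two theorems by a shorter and more elementary route.

\subsection{Main contributions}
The simplifications are the following.
\begin{enumerate}
\item We derive the inequalities from two sum rules in the original variable. The state is never transported, so no regularity theory for the transported density and orbitals is needed.
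\item We classify the optimizers on the line and on the torus together. The candidates are verified by an inclusion of spaces of trigonometric polynomials. All other states are excluded by one formula for the kernel and by an algebraic identity for two projections.
\item For odd particle numbers on the torus, we obtain uniqueness by comparing two kinetic energies. Neither $v$-representability nor non-degeneracy of ground states is used.
\end{enumerate}
The proofs use only Fourier series and basic properties of $H^1$ functions of one variable.

\section{Main results}

We state the two theorems of \cite{CCG}, outline our proof, and then explain what it owes to earlier work.

Let $\Omega$ be $\R$ or $\T=\R/\Z$. We write $\mathfrak S_N(\Omega)$ for the set of operators $0\le\gamma\le1$ on $L^2(\Omega)$ with $\Tr\gamma=N$ and $T[\gamma]:=\Tr(-\partial_x^2\gamma)<\infty$. The density of $\gamma$ is denoted by $\rho$, and
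\[
G(\rho):=\int_\Omega|(\sqrt\rho)'|^2,\qquad
\cS(\rho):=\Big(\int_\T\frac1\rho\Big)^{-1},\qquad
c_N:=\frac{\pi^2}{3}\Big(1+\frac2{N^2}\Big),
\]
with $\cS(\rho)=0$ if the integral diverges.

The optimizers are built from the following projections. For an integer $n\ge0$, let $J_n:=\{-n+1,-n+3,\dots,n-1\}$, a set with $n$ elements. Given a probability density $\sigma$ and a primitive $\theta$ of $\pi\sigma$, put
\begin{equation}\label{eq:P}
e_j:=\sqrt\sigma\,\ee^{\ii j\theta},\qquad P_\theta:=\sum_{j\in J_N}\ketbra{e_j}{e_j}.
\end{equation}
The substitution $\dd\theta=\pi\sigma\,\dd x$ shows that the $e_j$ with indices of a fixed parity are orthonormal. Thus $P_\theta$ is a projection of rank $N$ with density $N\sigma$, and its kernel is
\[
P_\theta(x,y)=\sqrt{\sigma(x)\sigma(y)}\;\frac{\sin N(\theta(x)-\theta(y))}{\sin(\theta(x)-\theta(y))}.
\]

\subsection{Gradient-corrected Lieb--Thirring inequalities}

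We begin with the line.

\begin{theorem}[The line, {\cite[Theorem 2.1]{CCG}}]\label{thm:line}
Every $\gamma\in\mathfrak S_N(\R)$, $N\in\N$, satisfies
\begin{equation}\label{eq:line}
T[\gamma]+3G(\rho)\ge c_N\int_\R\rho^3 .
\end{equation}
The cases of equality are exactly the translates of $\gamma=P_\theta$, where $\mu>0$ and
\begin{equation}\label{eq:theta-line}
\theta(x)=2\arctan(\ee^{\mu x})-\frac\pi2,\qquad
\sigma(x)=\frac{\rho(x)}N=\frac{\mu}{\pi\cosh(\mu x)} .
\end{equation}
\end{theorem}

For $0\le m<1$, let $\am(\cdot\,|\,m)$ be the Jacobi amplitude. This is the solution of $\varphi'=(1-m\sin^2\varphi)^{1/2}$ with $\varphi(0)=0$. It reaches the value $\pi$ at $2K(m)$, where $K(m):=\int_0^{\pi/2}(1-m\sin^2\varphi)^{-1/2}\,\dd\varphi$.

\begin{theorem}[The torus, {\cite[Theorem 2.2]{CCG}}]\label{thm:torus}
Every $\gamma\in\mathfrak S_N(\T)$, $N\in\N$, satisfies
\begin{equation}\label{eq:torus}
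T[\gamma]+3G(\rho)\ge c_N\int_\T\rho^3-\mathbf 1_{N\,\mathrm{odd}}\,\pi^2\cS(\rho).
\end{equation}
The cases of equality are exactly the translates of
\[
\gamma=\begin{cases}
P_\theta&\text{for odd }N,\\
(1-t)\,\ee^{\ii\nu}P_\theta\ee^{-\ii\nu}+t\,\ee^{-\ii\nu}P_\theta\ee^{\ii\nu},\quad 0\le t\le1,&\text{for even }N,
\end{cases}
\]
where $0\le m<1$,
\begin{equation}\label{eq:theta-torus}
\theta(x)=\am(2K(m)x\,|\,m),\qquad
\sigma=\frac\rho N=\frac{2K(m)}\pi\sqrt{1-m\sin^2\theta},
\end{equation}
and
\begin{equation}\label{eq:w}
\ee^{\ii\nu}=\frac w{|w|},\qquad w:=\cos\theta+\ii\sqrt{1-m}\,\sin\theta .
\end{equation}
\end{theorem}

These are the optimizers listed in \cite{CCG}. Our index $j$ is twice the one used there, and adding a constant to $\theta$ does not change $P_\theta$.

\begin{remark}[Other particle numbers]\label{rem:other}
The same proof gives two extensions; see the appendix.
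\begin{enumerate}[label=(\alph*)]
\item Inequality \eqref{eq:line} holds whenever $\Tr\gamma\le N$. This contains the finite-rank statement in \cite[Remark 2.5]{CCG}.
\item For real $N>0$, $\gamma\in\mathfrak S_N(\Omega)$ and any integer $n\ge0$,
\[
T[\gamma]+3G(\rho)\ge\frac{\pi^2}{3N^3}\big(3n^2N-2n^3+2n\big)\int_\Omega\rho^3-\mathbf 1_{\Omega=\T,\ n\,\mathrm{odd}}\,\pi^2\cS(\rho).
\]
The choices $n=\lfloor N\rfloor$ and $n=\lfloor N\rfloor+1$ give the bounds in \cite[Remark 2.3]{CCG}.
\end{enumerate}
\end{remark}

\subsection{Outline of the proofs}

Let $\sigma=\rho/N$, and test $\gamma$ against the functions $f_k=\sigma e_k$ with $k\in N+2\Z$. The numbers $p_k=\inner{f_k,\gamma f_k}/\|f_k\|^2$ lie in $[0,1]$. Although the $f_k$ need not be orthogonal, Parseval's identity gives
\[
\sum_kp_k=N,\qquad \frac{T[\gamma]+3G(\rho)}{\int\rho^3}=\frac{\pi^2}{N^3}\sum_kk^2p_k
\]
(Lemma~\ref{lem:sum}). The right-hand side is the energy of free fermions on a circle, and its minimum is $c_N$.

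At equality, $\gamma$ fixes $f_k$ for $|k|<N$ and annihilates $f_k$ for $|k|>N$. These two families must then be orthogonal, which determines the density (Lemma~\ref{lem:density}). Only the action of $\gamma$ on $f_{\pm N}$ remains free, and the density fixes it up to one real parameter. On the line, decay at infinity removes this parameter. On the torus, the Pauli principle restricts it to a segment (Lemma~\ref{lem:states}).

On the torus, this argument applies to periodic orbitals for even $N$ and to antiperiodic orbitals for odd $N$. A gauge transformation reduces the remaining case to the latter.

\subsection{Connection with previous works}

Nam \cite{Nam} proved LT inequalities with a gradient error term and a constant arbitrarily close to the semiclassical one. Seiringer and Solovej \cite{SS} strengthened and simplified his result. The cumulative mass was used as a variable by Benguria and Loss \cite{BL} in the one-particle problem, and a matrix version of it underlies \cite{RS}. The functions $e_j$ are the equidensity orbitals of March and Young \cite{MY} and Harriman \cite{Har}. Bounding each Fourier occupation and filling the lowest modes is the method of Berezin \cite{Ber} and Li and Yau \cite{LY}.

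The closest work is \cite{CCG}, which contains the only earlier proof known to us. We use none of its lemmas, but we do use several of its ideas. The mechanism behind the inequality, namely Fourier filling with respect to the cumulative mass with a parity-dependent boundary condition, is due to its authors. Corollary~\ref{cor:deficit} is the counterpart, in the physical variable, of the identity behind \cite[Lemma 3.4]{CCG}. The observation that equality eliminates the higher Fourier modes of $\sigma^2$, the factor $w$, and the average over two opposite gauges also come from there.

The difference lies in what is no longer needed. Lemma~\ref{lem:sum} takes the place of the transport to constant density in \cite[Proposition 3.1 and Lemma 3.2]{CCG}. The rigidity argument of Lemma~\ref{lem:states} replaces the case-by-case determination of the density matrices in \cite[Lemma 3.5]{CCG}. The last paragraph of Section~\ref{sec:torus} replaces the two external theorems.

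\section{The inequalities and their optimizers}

Fix $N\in\N$. Write $\gamma=\sum_\alpha\ketbra{\psi_\alpha}{\psi_\alpha}$ and collect the orbitals in the $\ell^2$-valued function $\Psi=(\psi_\alpha)_\alpha$. We call an operator $0\le\gamma\le1$ on $L^2(I)$ with trace $N$ \emph{admissible} in either of the following situations:
\begin{itemize}
\item[(L)] $I=\R$ and $\Psi\in H^1(\R;\ell^2)$, that is, $\gamma\in\mathfrak S_N(\R)$;
\item[(T)] $I=(0,1)$, the extension of $\Psi$ by $\Psi(x+1)=(-1)^N\Psi(x)$ lies in $H^1_{\rm loc}(\R;\ell^2)$, and it vanishes nowhere.
\end{itemize}
In both cases $\Psi$ is a bounded continuous function on $\R$, and in case (L) it tends to zero at infinity. All integrals below are over $I$. We have
\[
\rho=|\Psi|^2,\qquad T[\gamma]=\int|\Psi'|^2,\qquad \inner{f,\gamma f}=\Big|\int\bar f\,\Psi\Big|^2,
\]
where the middle formula defines $T[\gamma]$ for antiperiodic orbitals. We set
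\[
\sigma:=\frac\rho N,\qquad f_k:=\sigma e_k=\sigma^{3/2}\ee^{\ii k\theta},\qquad M:=\int\sigma^3=\|f_k\|^2,
\]
with $\theta$ any primitive of $\pi\sigma$. \emph{The indices $k$ and $l$ always run over $N+2\Z$.}

\subsection{Two sum rules}

\begin{lemma}[Sum rules]\label{lem:sum}
If $\gamma$ is admissible, then
\begin{equation}\label{eq:sum}
\sum_k\inner{f_k,\gamma f_k}=NM,\qquad
\pi^2\sum_kk^2\inner{f_k,\gamma f_k}=T[\gamma]+3G(\rho).
\end{equation}
\end{lemma}

\begin{proof}
The map $\theta$ is a $C^1$-diffeomorphism from $U:=\{x\in I:\rho(x)>0\}$ onto a subset of full measure of an interval of length $\pi$. On that interval the exponentials $\ee^{\ii k\theta}$ form an orthonormal basis for the measure $\dd\theta/\pi=\sigma\,\dd x$. Hence the $e_k$ form an orthonormal basis of $L^2(U)$, and
\begin{equation}\label{eq:parseval}
\int|F|^2=\sum_k\Big|\int\bar e_kF\Big|^2\qquad\text{for every $F\in L^2(I;\ell^2)$ vanishing outside $U$.}
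\end{equation}
The choice $F=\sigma\Psi$ gives the first rule.

For the second, let $r=|\Psi|$. Recall that $r\in H^1$, that $rr'=\operatorname{Re}\inner{\Psi,\Psi'}_{\ell^2}$, and that $r'$ and $\Psi'$ vanish almost everywhere outside $U$. Take $F=\Psi'+(r'/r)\Psi$ on $U$ and $F=0$ elsewhere. Then, almost everywhere,
\[
|F|^2=|\Psi'|^2+3(r')^2,\qquad \sqrt\sigma\,F=(\sqrt\sigma\,\Psi)' .
\]
Thus $\int|F|^2=T[\gamma]+3G(\rho)$, and integration by parts gives
\[
\int\bar e_kF=\int\ee^{-\ii k\theta}(\sqrt\sigma\,\Psi)'=\ii\pi k\int\bar f_k\Psi .
\]
There are no boundary terms, because $\ee^{-\ii k\theta}\sqrt\sigma\,\Psi$ vanishes at infinity in case (L) and is periodic in case (T). Now apply \eqref{eq:parseval}.
\end{proof}

We denote the deficit by $\Delta[\gamma]:=T[\gamma]+3G(\rho)-c_N\int\rho^3$.

\begin{corollary}[Deficit formula]\label{cor:deficit}
If $\gamma$ is admissible, then
\begin{equation}\label{eq:deficit}
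\frac{\Delta[\gamma]}{\pi^2}=\sum_{|k|>N}(k^2-N^2)\inner{f_k,\gamma f_k}+\sum_{|k|<N}(N^2-k^2)\inner{f_k,(1-\gamma)f_k}.
\end{equation}
In particular $\Delta[\gamma]\ge0$, and $\Delta[\gamma]=0$ if and only if
\begin{equation}\label{eq:E}
\gamma f_k=f_k\quad\text{for }|k|<N,\qquad \gamma f_k=0\quad\text{for }|k|>N.
\end{equation}
\end{corollary}

\begin{proof}
We have $\sum_{|k|<N}(N^2-k^2)=4\sum_{n=1}^{N-1}n(N-n)=\frac23(N^3-N)$. By \eqref{eq:sum}, the right-hand side of \eqref{eq:deficit} is therefore
\[
\frac{T[\gamma]+3G(\rho)}{\pi^2}-N^3M+\frac23(N^3-N)M=\frac{\Delta[\gamma]}{\pi^2}.
\]
The remaining claims follow from $0\le\gamma\le1$.
\end{proof}

\subsection{The optimal densities}

We next extract the kernel and the density of $\gamma$ from \eqref{eq:E}.

\begin{lemma}[Kernel and density of an optimizer]\label{lem:density}
Let $\gamma$ be admissible and satisfy \eqref{eq:E}. Then, for all $x,y\in\R$,
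\begin{equation}\label{eq:kernel}
\sqrt{\sigma(x)\sigma(y)}\,\gamma(x,y)=\sum_{|k|,|l|\le N}\inner{f_k,\gamma f_l}\,\ee^{\ii k\theta(x)-\ii l\theta(y)} .
\end{equation}
After a translation and a choice of the additive constant, $\theta$ is given by \eqref{eq:theta-line} in case \textup{(L)} and by \eqref{eq:theta-torus} in case \textup{(T)}.
\end{lemma}

\begin{proof}
By \eqref{eq:E}, $\int\bar f_k\Psi=0$ for $|k|>N$. Expanding $\sigma\Psi$ in the basis $(e_k)$ and dividing by $\sqrt\sigma$, we get
\[
\sqrt\sigma\,\Psi=\sum_{|k|\le N}\Big(\int\bar f_k\Psi\Big)\ee^{\ii k\theta}\qquad\text{on }\{\rho>0\}.
\]
Both sides are continuous, and both are constant on any interval where $\rho$ vanishes. So the identity holds on all of $\R$, and \eqref{eq:kernel} follows.

Setting $y=x$ shows that $\sigma^2=\sum_{|n|\le N}a_n\ee^{2\ii n\theta}$ with $a_{-n}=\bar a_n$. If we multiply by $\sigma\ee^{-2\ii n\theta}$ and integrate, we find
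\[
a_n=\int\sigma^3\ee^{-2\ii n\theta}=\inner{f_{N-2+2n},f_{N-2}}.
\]
For $2\le n\le N$, the last two functions are eigenvectors of $\gamma$ with eigenvalues $0$ and $1$, so $a_n=0$. After adding a constant to $\theta$ we thus have $\sigma^2=a_0+2|a_1|\cos2\theta$. Equivalently,
\begin{equation}\label{eq:ode}
\theta'=\pi\sigma=\mu\sqrt{1-m\sin^2\theta}
\end{equation}
for some $\mu>0$ and $m\ge0$. Since $\theta$ covers an interval of length $\pi$, we also have $m\le1$.

In case (L), $\sigma$ tends to zero at $-\infty$. Hence $m=1$ and, after subtracting a multiple of $\pi$, $\theta$ increases from $-\pi/2$ to $\pi/2$. Translate so that $\theta(0)=0$. The solution of $\theta'=\mu\cos\theta$ with this initial value is \eqref{eq:theta-line}.

In case (T), $\sigma$ is positive and $\theta$ maps $\R$ onto $\R$, so $m<1$. Translating so that $\theta(0)=0$ gives $\theta(x)=\am(\mu x\,|\,m)$. Finally, $\theta(1)=\pi$ gives $\mu=2K(m)$.
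\end{proof}

\subsection{The optimal density matrices}

Now let $\theta$ and $\sigma$ be given by \eqref{eq:theta-line} or \eqref{eq:theta-torus}. Then \eqref{eq:ode} holds and $\sigma>0$, with $m=1$ in case (L). Define $w$ and a continuous phase $\nu$ by \eqref{eq:w} in both cases, and put
\[
P_\pm:=\ee^{\pm\ii\nu}P_\theta\,\ee^{\mp\ii\nu}.
\]
By \eqref{eq:ode}, $|w|=\pi\sigma/\mu$. In case (L) we have $w=\cos\theta>0$, so $P_\pm=P_\theta$. In case (T), $\nu'=\operatorname{Im}(\bar ww')/|w|^2=\sqrt{1-m}\,\theta'/|w|^2$ is a constant multiple of $1/\sigma$. Moreover, $\nu$ increases by $\pi$ over a period, because $w$ runs through half an ellipse. Therefore, with $\rho=N\sigma$,
\begin{equation}\label{eq:nu}
\nu'=\frac{\pi\cS(\rho)}{\rho}>0\qquad\text{in case (T).}
\end{equation}
In that case the orbitals $\ee^{\pm\ii\nu}e_j$, $j\in J_N$, pick up the sign $(-1)^N$ over a period. Hence in both cases $P_\pm$ are admissible projections with density $N\sigma$.

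\begin{lemma}[Optimizers with a given density]\label{lem:states}
The admissible $\gamma$ with density $N\sigma$ that satisfy \eqref{eq:E} are exactly the operators $(1-t)P_++tP_-$ with $0\le t\le1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: these operators satisfy \eqref{eq:E}.} Let $V_n:=\operatorname{span}\{\ee^{\ii j\theta}:j\in J_n\}$. Multiplication by $w$ or $\bar w$ maps $V_n$ into $V_{n+1}$. Since $|w|$ is a constant multiple of $\sigma$, we have $\ran P_+=\sigma^{-1/2}wV_N$ and
\[
\sigma^{3/2}V_{N-1}=\sigma^{-1/2}w\bar wV_{N-1}\ \subset\ \ran P_+\ \subset\ \sigma^{-1/2}V_{N+1}.
\]
The space on the left is spanned by the $f_k$ with $|k|<N$. The space on the right is spanned by the functions $\sigma^{-1/2}\ee^{\ii l\theta}$ with $|l|\le N$, and
\[
\int\bar f_k\,\sigma^{-1/2}\ee^{\ii l\theta}=\inner{e_k,e_l}=0\qquad\text{for }|l|\le N<|k|.
\]
Thus $P_+$ satisfies \eqref{eq:E}. Exchanging $w$ and $\bar w$, so does $P_-$, and hence so does every convex combination of the two.

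\textbf{Step 2: there is only one free direction.} Let $\gamma$ be admissible, have density $N\sigma$ and satisfy \eqref{eq:E}. The self-adjoint operator $D:=\gamma-P_+$ annihilates every $f_k$ with $|k|\ne N$. So when we subtract the formulas \eqref{eq:kernel} for $\gamma$ and $P_+$, only the four terms with $k,l\in\{N,-N\}$ survive. Their sum vanishes for $x=y$, because the densities agree. Since $1$, $\ee^{2\ii N\theta}$ and $\ee^{-2\ii N\theta}$ are linearly independent, the two terms with $k\ne l$ vanish and the other two have opposite coefficients. That is,
\begin{equation}\label{eq:direction}
\sqrt{\sigma(x)\sigma(y)}\,D(x,y)=2\ii b\sin N\big(\theta(x)-\theta(y)\big),\qquad b=\inner{f_N,Df_N}\in\R .
\end{equation}

In case (L), the left-hand side tends to zero as $x\to\infty$, for every $y$. Hence $b=0$ and $\gamma=P_+$.

In case (T), formula \eqref{eq:direction} also applies to $P_--P_+$. This operator is not zero: its kernel is $-2\ii\sin(\nu(x)-\nu(y))P_\theta(x,y)$, which by \eqref{eq:nu} is nonzero when $x$ and $y$ are close and distinct. So $D$ is a real multiple of $P_--P_+$, and $\gamma=(1-t)P_++tP_-$ for some $t\in\R$. As $P_\pm$ are projections,
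\[
0\le\gamma-\gamma^2=t(1-t)(P_+-P_-)^2,
\]
which forces $0\le t\le1$.
\end{proof}

\subsection{Proof on the real line}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Every $\gamma\in\mathfrak S_N(\R)$ is admissible. Corollary~\ref{cor:deficit} gives \eqref{eq:line}, and Lemmas~\ref{lem:density} and~\ref{lem:states} give the cases of equality, since here $P_\pm=P_\theta$.
\end{proof}

\subsection{Proof on the torus}\label{sec:torus}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Suppose first that $\rho(x_0)=0$ for some $x_0$. Restrict $\Psi$ to $[x_0,x_0+1]$ and extend it by zero. This gives an element of $\mathfrak S_N(\R)$ with the same values of $T$, $G$ and $\int\rho^3$. Its density has compact support, so Theorem~\ref{thm:line} gives $\Delta[\gamma]>0$, and \eqref{eq:torus} holds strictly. We may therefore assume that $\rho>0$.

If $N$ is even, then $\gamma$ is admissible, and the theorem follows from Corollary~\ref{cor:deficit} and Lemmas~\ref{lem:density} and~\ref{lem:states}.

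Let $N$ be odd, and let $\chi$ be a primitive of $\pi\cS(\rho)/\rho$. Then $\chi(x+1)=\chi(x)+\pi$, so the states $\gamma^\pm:=\ee^{\pm\ii\chi}\gamma\,\ee^{\mp\ii\chi}$ are admissible and have density $\rho$. The parallelogram law for $\Psi'\pm\ii\chi'\Psi$ and the identity $\int\rho\,(\chi')^2=\pi^2\cS(\rho)$ give
\begin{equation}\label{eq:average}
\Delta[\gamma]+\pi^2\cS(\rho)=\tfrac12\big(\Delta[\gamma^+]+\Delta[\gamma^-]\big)\ge0,
\end{equation}
which is \eqref{eq:torus}. If $\gamma=P_\theta$ with $\theta$ as in \eqref{eq:theta-torus}, then $\gamma^\pm=P_\pm$ by \eqref{eq:nu}, and equality holds.

Conversely, equality implies $\Delta[\gamma^+]=0$. After a translation, $\rho$ is then given by \eqref{eq:theta-torus} and $\gamma^+=(1-t)P_++tP_-$. By \eqref{eq:nu}, $\chi-\nu$ is constant, so
\[
\gamma=(1-t)P_\theta+t\,\ee^{-2\ii\nu}P_\theta\,\ee^{2\ii\nu}.
\]
We have $|(\ee^{-2\ii\nu}e_j)'|^2=|e_j'|^2-4j\sigma\theta'\nu'+4\sigma(\nu')^2$, and the middle term cancels in the sum over $j\in J_N$. Hence $T[\gamma]=T[P_\theta]+4t\pi^2\cS(\rho)$. But $\gamma$ and $P_\theta$ have the same density and both attain equality, so $T[\gamma]=T[P_\theta]$. Thus $t=0$ and $\gamma=P_\theta$.
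\end{proof}

\appendix
\section{Proof of Remark~\ref{rem:other}}

(a) Keep $\sigma=\rho/N$. Now $\theta(U)$ is contained in an interval of length $\pi$ but need not fill it. Identity \eqref{eq:parseval} remains true, as one sees by extending functions of $\theta$ by zero to the whole interval. The rest of the proofs of \eqref{eq:sum} and \eqref{eq:deficit} is unchanged.

(b) For real $N>0$, the proof of \eqref{eq:sum} applies with $k\in n+2\Z$, provided that the boundary condition in (T) is $\Psi(x+1)=(-1)^n\Psi(x)$. Therefore
\[
\frac{T[\gamma]+3G(\rho)}{\pi^2}-n^2NM=\sum_{k\in n+2\Z}(k^2-n^2)\inner{f_k,\gamma f_k}\ge-\frac23(n^3-n)M .
\]
On the torus, zeros of $\rho$ and odd values of $n$ are handled by the cut and the average \eqref{eq:average} of Section~\ref{sec:torus}. \qed

\end{document}
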